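\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Gnp}{G(n,p)}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cX}{\mathcal X}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\title{A short proof of consensus in label propagation\\ on binomial random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In label propagation, the vertices of a graph start with distinct labels and repeatedly switch to the most frequent label around them. Kiwi, Lichev, Mitsche and Pra\l{}at proved that, on the binomial random graph $\Gnp$ with $n^{5/8+\eps}\le np\ll n$, this process typically ends in consensus after five rounds. They also showed that the smallest label wins when $np\gg n^{2/3}$ and loses when $np\ll n^{2/3}$.

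We give a short, self-contained proof of their theorem, valid in the slightly wider range $n^{5/8}\log n\ll np\ll n$. One argument establishes consensus at all these densities, and it follows the process itself, with no auxiliary process or coupling. Its ingredients are an injection that separates the two largest label classes, a comparison of two competing labels through Harris's inequality, and a Chernoff bound for read-twice families.
\end{abstract}

\section{Introduction and main contributions}

In a label propagation algorithm, each vertex of a network holds a label and keeps replacing it with the one that is most popular around it. Groups of vertices that end up sharing a label are reported as communities. Such algorithms are easy to run but hard to analyze, since the same edges are consulted in every round. The binomial random graph $\Gnp$ has no communities to find, so one expects a single label to take over, at least when the graph is dense enough.

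We consider the variant called LPA by Kiwi, Lichev, Mitsche and Pra\l{}at~\cite{KLMP}. The labels $1,\ldots,n$ are first dealt to the $n$ vertices in a uniformly random order. In each round, all vertices simultaneously take a label that occurs most often in their closed neighborhood. If there are several such labels, a vertex takes the smallest one in round~1, and a uniformly random one in any later round. \emph{Consensus} means that all vertices hold the same label.

Our contribution is a simple proof of the following result. Here $f\ll g$ stands for $f=o(g)$, and an event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$.

\begin{theorem}\label{thm:main}
Suppose that $n^{5/8}\log n\ll np\ll n$, and run LPA on $\Gnp$. A.a.s.\ there is a unique most frequent label after round~$1$, and all vertices hold this label after round~$5$. Furthermore,
\begin{itemize}
\item if $np\gg n^{2/3}$, then a.a.s.\ this label is $1$;
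\item if $np\ll n^{2/3}$, then a.a.s.\ this label is not $1$.
\end{itemize}
\end{theorem}

For $np\ge n^{5/8+\eps}$ with $\eps>0$ fixed, this is the main theorem of~\cite{KLMP}. Replacing $n^\eps$ by a logarithmic factor takes no extra work. The proof also yields the companion result \cite[Proposition~1.2]{KLMP} on the critical window, in the following form. We write $\Phi$ for the standard normal distribution function.

\begin{proposition}\label{prop:critical}
Fix $c>0$ and let $np=cn^{2/3}$. The probability that label~$1$ survives converges to
\[
\int_{-\infty}^{\infty}\prod_{j\ge1}\Phi\big(x+jc^{3/2}\big)\,\mathrm d\Phi(x)\in(0,1).
\]
\end{proposition}

\subsection{Outline of the proof}

We reveal the edges that meet the $O(p^{-1}\log n)$ vertices with the smallest labels. A.a.s.\ this determines all of round~1, and one label $w$ then has a clear lead. Next, we fix a typical vertex $v$ and count its neighbors according to their labels after round~2. Label $w$ has the largest expected count, and the counts are concentrated, so $v$ adopts $w$ in round~3. Rounds~4 and~5 only require counting neighbors in fixed sets. The position of $np$ relative to $n^{2/3}$ plays no role in any of this, and matters only in deciding whether $w=1$.

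The overall plan is due to~\cite{KLMP}: find the largest class after round~1, discard all but the first few labels in round~2, and show that the leader takes over in round~3. We also borrow from there the language of levels and basins, the scales of the parameters, and the Gaussian description of the critical window. What we change is how the steps are proved.

\subsection{Technical tools}

Three short arguments replace the three long parts of the proof in~\cite{KLMP}.

\emph{The lead after round~1.} In~\cite{KLMP}, the lead is obtained separately above, at and below $np=n^{2/3}$. The last case uses a coupling with independent binomials and an extreme-value analysis. We never locate the maximum. We observe that an outcome with a small lead can be changed, by enlarging its largest class, into many distinct outcomes of comparable probability. Hence a small lead is unlikely (Lemma~\ref{lem:first}).

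\emph{The bias in round~2.} To compare two labels in the presence of many others, \cite[Lemma~2.1]{KLMP} establishes a monotonicity property through a series of polynomial inequalities. We use a different inequality, Lemma~\ref{lem:compare}, which follows in a few lines by exchanging the two counts and applying Harris's inequality.

\emph{The dependence in round~3.} This is handled in~\cite{KLMP} by an auxiliary labeling procedure, a division of the vertices into good and exceptional ones, and covariance estimates. We use only that, once round~1 is fixed, each remaining edge affects the second-round labels of its two endpoints and of no other vertex. The Chernoff bound for read-twice families then applies directly to the votes received by a vertex in round~3 (Lemma~\ref{lem:third}).

\subsection{Related work}

Label propagation was proposed for community detection by Raghavan, Albert and Kumara~\cite{RAK}. For a variant with deterministic tie-breaking, Kothapalli, Pemmaraju and Sardeshmukh~\cite{KPS} proved consensus on $\Gnp$ when $np\ge n^{3/4+\eps}$, while Knierim, Lengler, Pfister, Schaller and Steger~\cite{KLPSS} showed that consensus can fail when $np$ is a small power of $n$. We know of no earlier proof for the range $np\ge n^{5/8+\eps}$ other than that of~\cite{KLMP}.

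The analogous process with two labels is majority dynamics; see~\cite{BCOTT,FKM} and, for recent progress on sparse graphs, \cite{GS}. Looking two rounds ahead by summing updated opinions over the neighborhood of a fixed vertex is a standard device there, used for instance by Fountoulakis, Kang and Makai~\cite{FKM}.

Each of our tools has antecedents. The tail bound for read-$k$ families is due to Gavinsky, Lovett, Saks and Srinivasan~\cite{GLSS}, and its derivation from Finner's inequality~\cite{Finner}, which we reproduce, is also known (see \cite[Appendix~A]{DLLSV}). Exchanging the counts of two opinions is used in the study of $h$-majority dynamics by d'Amore, Rybicki, Shimizu, Shiraga and Vacus~\cite{DRSSV} and by D'Archivio, Giakkoupis, Giroire and Natale~\cite{DGGN}. Their counts are multinomial, whereas ours are independent, which lets us finish with Harris's inequality. Finally, an injection from tied to untied multinomial outcomes appears in \cite[Lemma~13]{DDGN}, and Chatterjee~\cite{Chatterjee} develops the general principle of deducing anti-concentration from a perturbation that has little effect on the law.

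\section{Preliminaries}

\paragraph{Notation.}
Let $[n]=\{1,\ldots,n\}$, $q=1-p$ and $x^+=\max\{x,0\}$. Logarithms are natural, and $n$ is always assumed to be large. The open and closed neighborhoods of $v$ are $N(v)$ and $N[v]$. By symmetry, we may take the vertex set to be $V=[n]$ and let vertex $v$ start with label $v$. Its label after round $t$ is $L_t(v)$. In particular, $L_1(v)=\min N[v]$.

\paragraph{Probabilistic tools.}
Besides Chebyshev's inequality and the central limit theorem for triangular arrays, we use two textbook facts. The first is Harris's inequality~\cite{Harris} (see \cite[Theorem~2.15]{BLM}): if $f$ and $h$ are bounded functions of finitely many independent real random variables, with $f$ nondecreasing and $h$ nonincreasing in each of them, then $\E[fh]\le\E f\cdot\E h$. The second is that, for $Y\sim\Bin(a,p)$ and an integer $s\ge0$, the total variation distance satisfies
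\begin{equation}\label{eq:shift}
\dTV(Y+s,Y)\le s\cdot\dTV(Y+1,Y)=s\max_y\Prob(Y=y)=O\big(s/\sqrt{apq}\big).
\end{equation}
The three steps are the triangle inequality, unimodality and Stirling's formula.

Consider finitely many indicators, each a function of some members of a finite family of independent random variables. Their sum is a \emph{read-twice sum} if every member of the family is used by at most two of the indicators. Binomial variables are a special case, so the next lemma provides all the exponential bounds we need.

\begin{lemma}[Read-twice Chernoff bound]\label{lem:chernoff}
Let $D$ be a read-twice sum with $\E D\le\mu$. For $0<t\le\mu$,
\[
\Prob(|D-\E D|\ge t)\le2\exp\big(-t^2/(8\mu)\big).
\]
\end{lemma}

In the following lemma, $X$ and $Y$ are the votes for two labels, $\xi$ and $\xi'$ break ties, and $M$ is the best score among all other labels. The factor on the right-hand side does not depend on $M$, so we will not need to know anything about those other labels.

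\begin{lemma}[Comparison of two labels]\label{lem:compare}
Let $a\ge a'\ge1$ be integers and let $0<p<1$. Let $X\sim\Bin(a,p)$ and $Y\sim\Bin(a',p)$, let $\xi,\xi'$ be uniform on $(0,1)$, and let $M$ be any real random variable, all five being independent. Then
\[
\Prob\big(Y+\xi'>\max\{X+\xi,M\}\big)\le
\E\Big[(a'/a)^{(X-Y)^+}\Big]\cdot\Prob\big(X+\xi>\max\{Y+\xi',M\}\big).
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:tools}.

\section{Technical overview of the exploration}\label{sec:overview}

This section fixes the notation for the proof, which is given in full in Appendix~\ref{app:main}. From now on, assume that $n^{5/8}\log n\ll np\ll n$, and set
\[
\sigma=p\sqrt n,\qquad
K=\Big\lceil\frac{2\log n}{p}\Big\rceil,\qquad
k=\Big\lceil\frac{\log n}{p\sigma}\Big\rceil,\qquad
g=\Big\lceil\frac{\sqrt{np}}{\log n}\Big\rceil,\qquad
\delta=\frac{\sqrt p}{5\log n}.
\]
Then
\begin{equation}\label{eq:basic}
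\sigma\gg\log n,\qquad g\gg\log n,\qquad kp=o(1),\qquad k<K=o(n).
\end{equation}

\subsection{Levels and basins}

Let $A=[K]$ and $U=V\setminus A$. The \emph{basin} of a label $\ell\in A$ is
\[
B_\ell=\{u\in U:L_1(u)=\ell\},
\]
and its size is $b_\ell$. The three \emph{levels} are $A$, $B=B_1\cup\dots\cup B_k$ and $C=U\setminus B$. Let $w$ be the smallest index maximizing $b_\ell$ over $\ell\in[k]$. All of these are determined by the edges that meet $A$.

A vertex of $U$ lies in $B_\ell$ exactly when it is adjacent to $\ell$ and to none of $1,\ldots,\ell-1$. The vertices of $U$ therefore choose their basins independently, and $b_\ell$ is binomial with mean $m_\ell=|U|pq^{\ell-1}$. By~\eqref{eq:basic}, uniformly over $\ell\in[k+1]$,
\begin{equation}\label{eq:means}
m_\ell=(1+o(1))np\qquad\text{and}\qquad m_1-m_\ell=(1+o(1))(\ell-1)np^2.
\end{equation}

\subsection{Amplification of the lead}

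The parameters have the following meaning. After round~1, label $w$ leads by at least $g$. In round~2, a vertex receives about $\sigma^2$ votes from each of the first $k$ basins, with fluctuations of order~$\sigma$. Labels beyond $k$ trail by order $\sigma\log n$ votes or more, and do not win at any vertex of $U$. The lead of $w$ is worth $gp\approx5\delta\sigma$ votes, which makes $w$ more likely than any rival by a factor of about $1+\delta$ or more.

In round~3, a vertex of $C$ thus expects at least about $np/k$ votes for $w$, and a $\delta$-fraction fewer for any rival. This margin must exceed the random fluctuations, and also an error of $O(\sigma\log n)$ caused by the second-round votes that are already fixed by the edges meeting $A$. The two requirements are
\begin{equation}\label{eq:key}
\frac{\delta^2np}{k}\gg\log n\qquad\text{and}\qquad\frac{\delta np}{k}\gg\sigma\log n.
\end{equation}
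Both hold. Indeed, $1/k\ge\frac12\min\{1,p^2\sqrt n/\log n\}$, so the ratios of the left-hand to the right-hand sides are at least constant multiples of
\[
\min\Big\{\frac{np^2}{\log^3n},\frac{n^{3/2}p^4}{\log^4n}\Big\}
\qquad\text{and}\qquad
\min\Big\{\frac{\sqrt{np}}{\log^2n},\frac{np^{5/2}}{\log^3n}\Big\},
\]
and these tend to infinity since $p\gg n^{-3/8}\log n$.

\section{Concluding remarks}

The exponent $5/8$ is needed only for the first relation in~\eqref{eq:key}, which asks that the expected margin in round~3 dominate its fluctuations. Our analysis of the first two rounds does not use~\eqref{eq:key}, and remains valid whenever $n^{1/2+\eps}\le np\ll n$. The authors of~\cite{KLMP} expect consensus throughout that range. Proving it along the present lines would seem to require carrying a small bias through round~3 as well. At that point a single edge can influence the labels of many vertices, and the read-twice structure is lost.

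\appendix

\section{Probabilistic tools}\label{app:tools}

\subsection{Proof of the read-twice Chernoff bound}

Let $f_1,f_2,\ldots$ be finitely many bounded nonnegative functions of finitely many independent variables, each variable being used by at most two of the functions. Then
\begin{equation}\label{eq:finner}
\E\prod_if_i\le\prod_i(\E f_i^2)^{1/2},
\end{equation}
which is a case of Finner's inequality~\cite{Finner}. To see this, let $\E_1$ denote integration over the first variable. At most two factors depend on it, so Cauchy--Schwarz gives $\E_1\prod_if_i\le\prod_i(\E_1f_i^2)^{1/2}$. The new factors satisfy the same hypothesis with one variable fewer, and have the same second moments as the old ones. Thus~\eqref{eq:finner} follows by induction.

Now write $D=\sum_iI_i$ and take $f_i=e^{\theta I_i}$ with $|\theta|\le1/2$. Since $1+x\le e^x\le1+x+x^2$ for $|x|\le1$, and the first inequality holds for all $x$,
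\[
\E e^{\theta D}\le\prod_i\big(1+(e^{2\theta}-1)\E I_i\big)^{1/2}
\le\exp\big(\tfrac12(e^{2\theta}-1)\E D\big)
\le\exp\big(\theta\,\E D+2\theta^2\mu\big).
\]
Markov's inequality with $\theta=\pm t/(4\mu)$ proves Lemma~\ref{lem:chernoff}.\qed

\subsection{Proof of the comparison lemma}

For integers $x$ and $y$, let
\[
f(x,y)=\Prob\big(x+\xi>\max\{y+\xi',M\}\big)\qquad\text{and}\qquad h(x,y)=(a'/a)^{(x-y)^+}.
\]
Since $\xi$ and $\xi'$ are interchangeable, we must show that $\E f(Y,X)\le\E h(X,Y)\cdot\E f(X,Y)$. We have
\[
\E f(Y,X)=\sum_{x,y}f(x,y)\,\Prob(Y=x,X=y),
\]
and only terms with $0\le y\le x\le a'$ can be nonzero. For these,
\[
\frac{\Prob(Y=x,X=y)}{\Prob(X=x,Y=y)}
=\frac{\binom{a'}{x}\binom{a}{y}}{\binom{a}{x}\binom{a'}{y}}
=\prod_{j=y}^{x-1}\frac{a'-j}{a-j}\le h(x,y).
\]
Hence $\E f(Y,X)\le\E[f(X,Y)h(X,Y)]$. As functions of the independent variables $X$ and $-Y$, the factor $f(X,Y)$ is nondecreasing and the factor $h(X,Y)$ is nonincreasing. Harris's inequality now proves Lemma~\ref{lem:compare}.\qed

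\section{Exploration and proof of the main theorem}\label{app:main}

We use the notation of Section~\ref{sec:overview}.

\subsection{The first round: the largest basin}

\begin{lemma}[First-round structure]\label{lem:first}
Let $\Delta=4\sqrt{np\log n}$. A.a.s.\ the following hold.
\begin{enumerate}
\item[\rm(a)] Every vertex has between $1$ and $20\log n$ neighbors in $A$, and every vertex of $A$ has degree between $np/2$ and $2np$.
\item[\rm(b)] $|b_\ell-m_\ell|\le\Delta$ for all $\ell\in A$.
\item[\rm(c)] $b_1-b_\ell\ge\frac12\sqrt n\log n$ for all $\ell\in A\setminus[k]$.
\item[\rm(d)] $b_w-b_\ell\ge g$ for all $\ell\in[k]\setminus\{w\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A given vertex has no neighbor in $A$ with probability at most $q^{K-1}=O(n^{-2})$. Each of the other bounds in (a) and (b) also fails with probability $O(n^{-2})$, by Lemma~\ref{lem:chernoff}: take $\mu=t=16\log n$ for the number of neighbors in $A$, and $\mu=np$, $t=\Delta$ for degrees and basin sizes. A union bound gives (a) and (b). Property (c) follows from (b) and~\eqref{eq:means}, since for $\ell>k$,
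\[
b_1-b_\ell\ge m_1-m_{k+1}-2\Delta=(1+o(1))knp^2-2\Delta,
\]
and $knp^2\ge\sqrt n\log n\gg\Delta$.

For (d), we may assume that $k\ge2$. Put $b_0=|C|$ and $m_0=\E b_0=|U|q^k=(1+o(1))n$. The vector $(b_0,\ldots,b_k)$ is multinomial, and the probability $P(x)$ of a value $x=(x_0,\ldots,x_k)$ is proportional to $\prod_{i=0}^km_i^{x_i}/x_i!$. Call the difference between the two largest of $x_1,\ldots,x_k$ the \emph{lead} of $x$; it is zero in case of a tie. Let $\cX$ be the set of values $x$ that have lead less than $g$ and satisfy $|x_\ell-m_\ell|\le\Delta$ for all $\ell\in[k]$. In view of (b), it suffices to show that $P(\cX)=o(1)$.

Let $r=\lfloor\sqrt{\log n}\rfloor$, so that $rg\le\Delta$ and $rg\Delta=O(np)$. Given $x\in\cX$ and $j\in[r]$, let $i\in[k]$ be the first index of a largest entry among $x_1,\ldots,x_k$, and obtain $T_jx$ by moving $jg$ units from $x_0$ to~$x_i$. Since $|x_0-m_0|\le k\Delta\le\Delta/p$ and $|x_i-m_i|\le\Delta$, this move is possible and
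\[
\frac{P(T_jx)}{P(x)}=\prod_{s=1}^{jg}\Big(\frac{x_0-s+1}{m_0}\cdot\frac{m_i}{x_i+s}\Big)
=\Big(1+O\Big(\frac{\Delta}{np}\Big)\Big)^{jg}=\Theta(1),
\]
uniformly in $x$ and $j$. Moreover, the map $(x,j)\mapsto T_jx$ is injective. Indeed, the lead of $T_jx$ lies in $[jg,(j+1)g)$, which identifies $j$, and $i$ is the position of its unique largest entry among those indexed by $[k]$. Therefore
\[
1\ge\sum_{j=1}^r\sum_{x\in\cX}P(T_jx)=\Omega(r)\cdot P(\cX),
\]
and so $P(\cX)=O(1/r)=o(1)$.
\end{proof}

The next lemma is the only place where the regimes are distinguished. It is not used in the proof of consensus.

\begin{lemma}[Label of the largest basin]\label{lem:winner}
Suppose that $\sqrt{np^3}\to\lambda\in[0,\infty]$. Then $\Prob(w=1)$ tends to $1$ if $\lambda=\infty$, to $0$ if $\lambda=0$, and to $\int\prod_{j\ge1}\Phi(x+j\lambda)\,\mathrm d\Phi(x)\in(0,1)$ otherwise.
\end{lemma}

\begin{proof}
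For $1\le j<k$, the difference $b_1-b_{j+1}$ is a sum of $|U|$ independent variables with values in $\{-1,0,1\}$, each nonzero with probability at most $2p$. Its variance is at most $2np$, and its mean is $(1+o(1))jnp^2$ by~\eqref{eq:means}. By Chebyshev's inequality, for every $J\ge1$,
\begin{equation}\label{eq:tail}
\Prob(b_\ell\ge b_1\text{ for some }J<\ell\le k)\le\sum_{j\ge J}\frac{3}{j^2np^3}\le\frac{6}{Jnp^3}.
\end{equation}
Taking $J=1$ settles the case $\lambda=\infty$.

Let $\lambda<\infty$, so that $k\to\infty$, and fix $J$. The vector $((b_\ell-m_\ell)/\sqrt{np})_{\ell\in[J]}$ is a sum of independent centered vectors of norm $O((np)^{-1/2})$, and its covariance matrix tends to the identity since $p=o(1)$. By the central limit theorem and~\eqref{eq:means}, $((b_{j+1}-m_1)/\sqrt{np})_{0\le j<J}$ converges in distribution to $(Z_j-j\lambda)_{0\le j<J}$, where the $Z_j$ are independent standard normal variables. Consequently,
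\[
\Prob\Big(b_1=\max_{\ell\in[J]}b_\ell\Big)\longrightarrow\int\prod_{j=1}^{J-1}\Phi(x+j\lambda)\,\mathrm d\Phi(x).
\]
The probability on the left is at least $\Prob(w=1)$, and exceeds it by at most the bound in~\eqref{eq:tail}. If $\lambda=0$, the integral equals $1/J$, and letting $J\to\infty$ gives $\Prob(w=1)\to0$. If $\lambda>0$, letting $J\to\infty$ gives the stated limit. This limit is less than $1$ because the integrand is. It is at least $\frac12\prod_{j\ge1}\Phi(j\lambda)$, which is positive since $\sum_j(1-\Phi(j\lambda))<\infty$.
\end{proof}

\subsection{Consequences of the basin sizes: the second round}

Properties (a)--(d) depend only on the pairs of vertices that meet $A$. \emph{From here on, we condition on the status of all these pairs, fixing any outcome that satisfies} (a)--(d). The pairs inside $U$ are still edges independently with probability $p$. All estimates below are uniform over the fixed outcome and over the vertices and labels involved.

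By (a), all labels $L_1(v)$ are now known and lie in $A$, so the basins partition $U$. The set $A_\ell=\{v\in A:L_1(v)=\ell\}$ is contained in $N[\ell]\cap A$, and so has size $O(\log n)$. Hence, by (c), (d) and $g\gg\log n$,
\begin{equation}\label{eq:leader}
w\text{ is the unique most frequent label after round 1.}
\end{equation}

We break ties in round~2 using independent variables $\xi_{u,\ell}$, uniform on $(0,1)$. That is, $u\in U$ takes the label $\ell\in A$ with the highest \emph{score}
\[
S_\ell(u)=|N(u)\cap B_\ell|+s_\ell(u)+\xi_{u,\ell},
\qquad\text{where}\quad s_\ell(u)=|N(u)\cap A_\ell|+\one_{\{u\in B_\ell\}}.
\]
This is exactly the rule of LPA, since the first two terms count the occurrences of $\ell$ in $N[u]$. The numbers $s_\ell(u)$ are fixed by the conditioning, and (a) gives
\begin{equation}\label{eq:fixed}
s_\ell(u)=O(\log n)\qquad\text{and}\qquad\sum_{u\in U}s_\ell(u)\le2np\,|A_\ell|+b_\ell=O(np\log n).
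\end{equation}

\begin{lemma}[Label reduction]\label{lem:reduction}
With probability $1-o(1/n)$, we have $L_2(u)\in[k]$ for all $u\in U$.
\end{lemma}

\begin{proof}
Each count $|N(u)\cap B_\ell|$ is binomial, with mean between $pb_\ell-1$ and $pb_\ell\le2\sigma^2$. By Lemma~\ref{lem:chernoff} and a union bound, with probability at least $1-2n^2\exp(-(\log n)^2/400)$ all these counts are within $\frac15\sigma\log n$ of their means. In that case, (c) and~\eqref{eq:fixed} show that, for all $u\in U$ and $\ell\in A\setminus[k]$,
\[
S_1(u)-S_\ell(u)\ge\big(\tfrac12-\tfrac25\big)\sigma\log n-O(\log n)>0.\qedhere
\]
\end{proof}

\begin{lemma}[Second-round bias]\label{lem:bias}
For $v\in C$ and $u\in U\setminus\{v\}$, let $\pi_\ell(u,v)=\Prob(L_2(u)=\ell\mid u\in N(v))$. Then, for all $\ell\in[k]\setminus\{w\}$,
\[
\pi_\ell(u,v)\le(1-\delta)\,\pi_w(u,v)+O\big(s_\ell(u)/\sigma\big).
\]
\end{lemma}

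\begin{proof}
Condition on $u\in N(v)$. The scores at $u$ are independent, because the basins are disjoint. Since $v\notin B_w\cup B_\ell$, we have
\[
X=|N(u)\cap B_w|\sim\Bin(a,p)\qquad\text{and}\qquad Y=|N(u)\cap B_\ell|\sim\Bin(a',p),
\]
where $a=|B_w\setminus\{u\}|$ and $a'=|B_\ell\setminus\{u\}|$. By (b), (d) and~\eqref{eq:means}, both $a$ and $a'$ are $(1+o(1))np$, and $a-a'\ge g-1$.

We first dispose of the fixed votes for $w$ and $\ell$. Replacing $s_w(u)$ by $0$ can only decrease the probability that $w$ has the highest score, and only increase the probability that $\ell$ does. Then replacing $s_\ell(u)$ by $0$ changes each of these probabilities by $O(s_\ell(u)/\sigma)$, by~\eqref{eq:shift}. So it suffices to treat the case $s_w(u)=s_\ell(u)=0$. By Lemma~\ref{lem:compare} with $M=\max_{j\in A\setminus\{w,\ell\}}S_j(u)$, it remains to show that
\[
\E\big[(a'/a)^{(X-Y)^+}\big]\le1-\delta.
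\]

The variable $X-Y$ has nonnegative mean and variance $(2+o(1))\sigma^2\to\infty$. By the central limit theorem, which applies along any sequence of admissible pairs $(a,a')$ and hence uniformly,
\[
\Prob(X-Y\ge\sigma)\ge1-\Phi(1/\sqrt2)-o(1)\ge\frac12-\frac1{2\sqrt\pi}-o(1)\ge0.21.
\]
Also, $(g-1)\sigma/a=(5+o(1))\delta=o(1)$, so $(a'/a)^\sigma\le e^{-(g-1)\sigma/a}=1-(5+o(1))\delta$. The expectation is therefore at most $1-0.21\cdot(5+o(1))\delta\le1-\delta$.
\end{proof}

\subsection{The third round and completion of the proof}

\begin{lemma}[Third-round takeover]\label{lem:third}
A.a.s.\ $L_3(v)=w$ for all $v\in C$.
\end{lemma}

\begin{proof}
Fix $v\in C$. For $\ell\in A$, the number of votes for $\ell$ that $v$ receives in round~3 from its neighbors in $U$ is
\[
D_\ell=\sum_{u\in U\setminus\{v\}}\one_{\{u\in N(v),\ L_2(u)=\ell\}},
\qquad\text{with mean}\qquad
\mu_\ell=p\sum_{u\in U\setminus\{v\}}\pi_\ell(u,v).
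\]

\smallskip\noindent\textbf{Expected advantage.}
Sum the bound of Lemma~\ref{lem:bias} over $u$. By~\eqref{eq:fixed}, the identity $np^2/\sigma=\sigma$ and the second relation in~\eqref{eq:key}, every $\ell\in[k]\setminus\{w\}$ satisfies
\begin{equation}\label{eq:mu}
\mu_\ell\le(1-\delta)\mu_w+O(\sigma\log n)=(1-\delta)\mu_w+o(\delta np/k).
\end{equation}
On the other hand, Lemma~\ref{lem:reduction} gives $\sum_{\ell\in[k]}\mu_\ell\ge(|U|-1)p-o(1)=(1-o(1))np$. Together with~\eqref{eq:mu}, this forces $\mu_w\ge(1-o(1))np/k$. The error term in~\eqref{eq:mu} is thus $o(\delta\mu_w)$, and
\[
\mu_w-\mu_\ell\ge\tfrac34\delta\mu_w\qquad\text{for all }\ell\in[k]\setminus\{w\}.
\]

\smallskip\noindent\textbf{Concentration.}
The term of $D_\ell$ indexed by $u$ depends only on the variables $(\xi_{u,j})_{j\in A}$ and on the status of the pairs in $U$ that contain $u$. A pair contains two vertices, so $D_\ell$ is a read-twice sum. By Lemma~\ref{lem:chernoff} with $\mu=\mu_w$ and the first relation in~\eqref{eq:key}, for every $\ell\in[k]$,
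\[
\Prob\big(|D_\ell-\mu_\ell|\ge\tfrac14\delta\mu_w\big)\le2\exp(-\delta^2\mu_w/128)=o(n^{-2}).
\]
Take a union bound over $v\in C$ and $\ell\in[k]$, and note that $D_\ell=0$ for $\ell>k$ on the event of Lemma~\ref{lem:reduction}. We find that a.a.s., for every $v\in C$ and every $\ell\in A\setminus\{w\}$,
\[
D_w-D_\ell\ge\tfrac14\delta\mu_w\gg\log n.
\]
The only other votes at $v$ come from $v$ itself and from its at most $20\log n$ neighbors in $A$. They cannot overturn this margin, so $L_3(v)=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:critical}]
Under our conditioning, $B$ and $C$ are fixed sets with $|B|\le2knp=o(n)$ and $|C|=n-o(n)$. By Lemma~\ref{lem:chernoff} with $\mu=np$ and $t=np/4$, a.a.s.\ every $u\in U$ has at least $2np/3$ neighbors in $C$ and at most $np/3$ in $B$. Suppose that this event and that of Lemma~\ref{lem:third} both hold.

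By (a), the vertices of $C$ form a strict majority of $N[u]$ for every $u\in U$. Hence all of $U$ holds label $w$ after round~4. In turn, the vertices of $U$ form a strict majority of every closed neighborhood: we have just seen this for vertices of $U$, and for vertices of $A$ it follows from (a). Hence all vertices hold label $w$ after round~5.

Since (a)--(d) hold a.a.s.\ and our estimates are uniform, this conclusion and~\eqref{eq:leader} hold a.a.s.\ without the conditioning. This proves the first assertion of Theorem~\ref{thm:main}. Its two remaining assertions and Proposition~\ref{prop:critical} now follow from Lemma~\ref{lem:winner} with $\lambda=\infty$, $\lambda=0$ and $\lambda=c^{3/2}$, respectively.
\end{proof}

\end{document}
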